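\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}

\title{The Exact Width of Directed Hexagonal Grids\\ Forced by a Ray Digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Lyu proved that in-degree $\lfloor 3n/2\rfloor-1$ is the exact threshold at which an end of a digraph must contain a subdivided directed hexagonal grid of width $n\ge4$. Their bound is the worst case over all ways in which the rays of the end can be linked. We determine the answer for each such way. If $d$ disjoint equivalent rays have ray digraph $A$, then they force a grid of width
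\[
d-\nu(A),
\]
where $\nu(A)$ is read off from the blocks and bridges of $A$ unless $A$ has a bidirected Hamilton path, in which case $\nu(A)=0$. This is best possible for every strong digraph $A$.

Every end of finite in-degree has a largest ray digraph. For undirected graphs we prove that the formula, applied to this ray digraph, gives the exact grid width of every end of finite degree. For digraphs the corresponding statement fails whenever $\nu(A)\ge2$. We also determine the exact in-degree that forces either a grid of width $n$ or $m$ pairwise linked rays. For $4\le m\le n$ it is $n+\lfloor m/2\rfloor-1$, except that it is larger by one when $m=n-1$ is odd. The case $m=n$ is the threshold of Zhu and Lyu.
\end{abstract}

\section{Introduction}

Our terminology follows~\cite{Diestel}. Digraphs have no loops or parallel arcs, but they may have opposite arcs. The underlying simple graph of a digraph $A$ is denoted by $U(A)$. We identify an undirected graph with the digraph that has two opposite arcs in place of each edge. For finite digraphs, $F\subseteq F'$ means that $F$ is isomorphic to a subdigraph of $F'$.

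Halin~\cite{Halin} showed that an end of a graph with infinitely many disjoint rays contains a subdivided hexagonal grid of infinite width. Stein~\cite{Stein} found the sharp end-degree that forces a grid of given finite width. The extremal examples are built from the tree $T(a,b,c)$, which consists of three paths, or \emph{arms}, of lengths $a,b,c$ with a common endpoint.

For digraphs we use the ends of Zuther~\cite{Zuther}. A \emph{ray} is a one-way infinite path directed away from its first vertex, and an \emph{anti-ray} is a reversed ray. Two rays or anti-rays are equivalent if there are infinitely many disjoint dipaths from each of them to the other. The equivalence classes are the \emph{ends}. An \emph{$r$-family} in an end $\omega$ is a set of $r$ pairwise disjoint rays of $\omega$, where $r$ is a positive integer. The \emph{in-degree} $d^-(\omega)$ is the supremum of the sizes of these families. We consider only ends that contain a ray.

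The directed hexagonal grid $H_n$ consists of disjoint rays $x^i_0x^i_1\cdots$ for $1\le i\le n$, together with the following \emph{rungs} for $1\le i<n$. If $i$ is odd, there is an arc $x^i_jx^{i+1}_j$ for $j\equiv1$ and an arc $x^{i+1}_jx^i_j$ for $j\equiv3\pmod4$. If $i$ is even, the corresponding residues are $2$ and $0$. The \emph{width} $w(\omega)$ of an end is the supremum of all $n$ such that the digraph contains a subdivision of $H_n$ whose $n$ branch rays lie in $\omega$.

Hamann and Heuer~\cite{HH} proved that there is a least integer $k(n)$ such that an end of in-degree at least $k(n)$ forces a subdivision of $H_n$, and they asked for its value. Their question was answered by Zhu and Lyu.

\begin{theorem}[\cite{ZL}]\label{thm:ZL}
We have $k(1)=1$, $k(2)=2$, $k(3)=4$, and $k(n)=\lfloor 3n/2\rfloor-1$ for $n\ge4$.
\end{theorem}

They also showed that $w(\omega)\ge\lfloor 2d/3\rfloor+1$ for every end of in-degree $d\ge4$. Zhu~\cite{Zhu} has since transferred these values to longitudinal subdivisions of $H_n$.

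These results use only the number of rays. Let $\cR$ be a finite set of disjoint rays, and let $R,S\in\cR$ be distinct. A \emph{clean $R$--$S$ linkage} is an $R$--$S$ dipath with no internal vertex on a ray of $\cR$. The \emph{ray digraph} $A(\cR)$ has vertex set $\cR$, and $RS$ is an arc if there are infinitely many disjoint clean $R$--$S$ linkages. It depends only on the tails of the rays, and it is strong when the rays lie in one end~\cite{HH}. We study the following refinement of the question of Hamann and Heuer.

\begin{problem}\label{prob}
Determine the width forced by each ray digraph. Do the ray digraphs of the maximum families in an end determine its width?
\end{problem}

Let $G$ be a finite connected graph with at least two vertices. Its \emph{blocks} are its maximal $2$-connected subgraphs and its bridges. A bridge is \emph{inner} if neither of its ends is a leaf. An \emph{$h$-bottleneck} of $G$ is
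\begin{itemize}[itemsep=0pt]
\item for $h=1$, a block all of whose vertices are cut vertices of $G$;
\item for $h=2$, the star formed by all edges at a vertex, provided that they are all inner bridges;
\item for $h\ge3$, a path of $h$ inner bridges whose internal vertices have degree two in $G$.
\end{itemize}
We call $G$ \emph{$h$-linear} if some path of $G$ contains an edge of every $h$-bottleneck. The \emph{vacancy number} of a finite strong digraph $A$ is
\[
\nu(A)=\begin{cases}
0 &\text{if $A$ has a bidirected Hamilton path},\\
\min\{h\ge1: U(A)\text{ is $h$-linear}\} &\text{otherwise}.
\end{cases}
\]
Our main theorem answers the first part of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let $A$ be a strong digraph on $d$ vertices.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If an end $\omega$ contains a $d$-family with ray digraph $A$, then $w(\omega)\ge d-\nu(A)$.
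\item There is a locally finite acyclic digraph with exactly one end $\omega$ such that $d^-(\omega)=d$, every $d$-family has ray digraph isomorphic to $A$, and $w(\omega)=d-\nu(A)$.
\end{enumerate}
\end{theorem}

For example, $\nu(A)\le1$ if $U(A)$ is $2$-connected, $\nu(A)\le2$ if $U(A)$ has no bridge, and $\nu(A)\le3$ if $U(A)$ has no vertex of degree two. In all these cases we obtain width at least $d-3$ in place of about $2d/3$. Theorem~\ref{thm:ZL} is recovered by maximising $\nu(A)$ over all $A$ of a given order.

We shall show that an end of finite in-degree $d$ has a $d$-family whose ray digraph contains a copy of the ray digraph of every other $d$-family. We call this digraph \emph{the ray digraph of $\omega$} and denote it by $A(\omega)$. The second part of Problem~\ref{prob} has a positive answer for graphs and a negative answer for digraphs.

\begin{theorem}\label{thm:end}
Let $\omega$ be an end of finite in-degree $d$ in a digraph $D$.
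\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $D$ is an undirected graph, then $w(\omega)=d-\nu(A(\omega))$.
\item In general, $w(\omega)=d$ if $\nu(A(\omega))=0$, and otherwise
\[
d-\nu(A(\omega))\le w(\omega)\le d-1 .
\]
For every strong digraph $A$ with $\nu(A)\ge1$, each of the two bounds is attained by an end with $A(\omega)\cong A$.
\end{enumerate}
\end{theorem}

Finally, we extend Theorem~\ref{thm:ZL} to two parameters. Let $k(n,m)$ be the least integer such that every end $\omega$ of in-degree at least $k(n,m)$ satisfies $w(\omega)\ge n$ or contains an $m$-family whose ray digraph is the complete graph $K_m$. For $m=n$ the second outcome implies the first.

\begin{theorem}\label{thm:two}
For $4\le m\le n$,
\[
k(n,m)=\begin{cases}
n+\lfloor m/2\rfloor &\text{if $m=n-1$ and $m$ is odd},\\
n+\lfloor m/2\rfloor-1 &\text{otherwise}.
\end{cases}
\]
\end{theorem}

The proofs use labelled tokens sliding on the ray digraph. Such games were used to reroute rays by Bowler et al.~\cite{Bowler}, and to reroute finite paths by Fr\"ohlich et al.~\cite{FKMPW}. The passage from contacts between tokens to directed rungs is due to Zhu and Lyu~\cite{ZL}, and we reprove the case of it that we need. Which pairs of tokens can become adjacent was determined by Nakamigawa and Sakuma~\cite{NS}, building on~\cite{KMS,Wilson}. Our approach is to introduce the holes one at a time, so that everything is governed by the iterates of a single graph operator $C$. We decide exactly when such an iterate has a Hamilton path. The analogous question for iterated line graphs is studied in~\cite{EK,NXY}. For undirected graphs, a shortest augmenting sequence then shows that the token game accounts for every family of rays in the end.

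Section~2 contains the finite theorem on the operator $C$. Section~3 lifts it to rays, and Section~4 constructs the optimal examples and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:end} is proved in Section~5. In Section~6 we prove Theorem~\ref{thm:two} and identify the unique extremal ray digraph for Theorem~\ref{thm:ZL} when $n\ge6$ is even.

\section{An exact vacancy theorem}

All graphs in this section are finite. A \emph{placement} puts labelled tokens on distinct vertices of a graph. The other vertices are \emph{holes}, and a \emph{slide} moves a token to an adjacent hole. Given a placement $\pi$, two tokens are \emph{in contact} if they occupy adjacent vertices in some placement reachable from $\pi$ by slides. This relation defines the \emph{contact graph} of $\pi$. Note that two tokens adjacent to the same hole are in contact.

For a connected graph $G$ with $|G|\ge2$, define a graph $C(G)$ as follows. For each block $B$ take a set $X_B$ of $|B|-1$ new vertices. It induces a cycle if $B$ is a cycle of length at least four, and a clique otherwise. Join $X_B$ completely to $X_{B'}$ whenever the distinct blocks $B$ and $B'$ intersect. Then $C(G)$ is connected and has $|G|-1$ vertices, so the iterates $C^h(G)$ are defined for $0\le h<|G|$.

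\begin{theorem}[Wilson~\cite{Wilson}]\label{thm:wilson}
Let $B$ be a $2$-connected graph other than a cycle, with a single hole at $z$. The sequences of slides that return the hole to $z$ induce a permutation group on $V(B)\setminus\{z\}$. It is the alternating group if $B$ is bipartite. Otherwise it is the symmetric group, except for one graph on seven vertices, where it is the $3$-transitive group $PGL_2(5)$.
\end{theorem}

In the bipartite case $|B|\ge5$, so the group is always $2$-transitive. The description of the contact graph in the next lemma is the one-hole case of the criterion in~\cite{NS}.

\begin{lemma}\label{lem:onehole}
Let $\pi$ be a placement with one hole on a connected graph $G$ with $|G|\ge2$. The tokens can be partitioned into sets $X_B$, one for each block $B$, so that the contact graph is $C(G)$ and the following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
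\item The tokens of $X_B$ never leave $B$. When the hole is in $B$, they occupy the rest of $B$.
\item If the hole is in $B$, slides inside $B$ can take the hole and any token of $X_B$ to any two prescribed distinct vertices of $B$. If $B$ is $2$-connected and not a cycle, the same holds for the hole and any two tokens of $X_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_B$ be the vertex of $B$ nearest to the hole. The sets $V(B)\setminus\{z_B\}$ partition the occupied vertices. Let $X_B$ be the set of tokens on $V(B)\setminus\{z_B\}$. A slide along an edge of $B$ moves a token of $X_B$ and does not change $z_{B'}$ for $B'\ne B$. Hence the sets $X_B$ are invariant, which gives (a). Statement (b) is trivial for a bridge. It follows by rotation for a cycle, and from Theorem~\ref{thm:wilson} otherwise.

Suppose that two tokens occupy the ends of an edge of $B$. At least one of them is in $X_B$. The other is also in $X_B$, or it stands on $z_B$ and belongs to a block containing $z_B$. If $B$ is a cycle, the cyclic order of $X_B$ never changes, so only consecutive tokens of $X_B$ can be in contact. Thus every contact is an edge of $C(G)$.

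Conversely, the edges of $C(G)$ inside $X_B$ are contacts by (b), or by rotation if $B$ is a cycle. Suppose that $B$ and $B'$ share a vertex $z$, and let $x\in X_B$ and $y\in X_{B'}$. Move the hole to $z$. Applying (b) in $B$ and then in $B'$ makes both $x$ and $y$ adjacent to the hole, so they are in contact.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $G$ be a connected graph with $|G|\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $G'\subseteq G$ is connected and $|G'|\ge2$, then $C(G')\subseteq C(G)$.
\item If $\pi$ has $h$ holes, where $1\le h<|G|$, then its contact graph is contained in $C^h(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:onehole} with the hole in $G'$, and slide only inside $G'$.

We prove (ii) by induction, the case $h=1$ being Lemma~\ref{lem:onehole}. Let $h\ge2$. Put a marker, which we call a \emph{lane}, under each token and on one hole. The lanes form a placement with $h-1$ holes. By induction we may identify them with the vertices of $C^{h-1}(G)$ so that lanes in contact are adjacent. The tokens then form a one-hole placement on $C^{h-1}(G)$.

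Follow a sequence of slides from $\pi$. When a token slides to a vertex without a lane, let its lane move with it. When it slides onto the empty lane, leave the lanes where they are. In the second case the two lanes involved are in contact, so the move is a slide on $C^{h-1}(G)$. Likewise, tokens on adjacent vertices of $G$ stand on lanes that are adjacent in $C^{h-1}(G)$. The assertion follows from Lemma~\ref{lem:onehole} for $C^{h-1}(G)$.
\end{proof}

The \emph{block tree} of $G$ is the incidence tree of its blocks and cut vertices. Given a set of blocks, some path of $G$ contains an edge of each of them if and only if they lie on one path of the block tree.

\begin{lemma}\label{lem:base}
Let $G$ be connected with $|G|\ge2$. Then $C(G)$ has a Hamilton path if and only if $G$ is $1$-linear.
\end{lemma}

\begin{proof}
Let $P$ be a Hamilton path of $C(G)$ with its ends in $X_{B'}$ and $X_{B''}$, and let $B$ be a $1$-bottleneck. For $v\in V(B)$, let $Y_v$ be the union of the sets belonging to the blocks in the component of $G-E(B)$ that contains $v$. These $|B|$ sets are nonempty, and $C(G)$ has no edge between two of them. Since $|X_B|=|B|-1$, the graph $P-X_B$ has exactly $|B|$ components, one in each $Y_v$. In particular the ends of $P$ lie in two different sets $Y_v$. So $B$ lies on the $B'$--$B''$ path of the block tree, and $G$ is $1$-linear.

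Conversely, let $G$ be $1$-linear. Each $X_B$ spans a path in $C(G)$, so we may assume that $G$ has at least two blocks. Choose a path $B_1z_1B_2\cdots z_{s-1}B_s$ between two leaves of the block tree that contains all $1$-bottlenecks. Root the block tree at this path, so that each node off the path has a parent. A block $B$ has at most $|B|-2$ children. Indeed, $B_1$ and $B_s$ have none, every other $B_i$ contains $z_{i-1}$ and $z_i$, and a block off the path contains its parent as well as a vertex that is not a cut vertex.

Working inwards from the leaves, we define for each block $B$ a path $P_B$ with ends in $X_B$. Begin with a path spanning $X_B$. It has $|B|-2$ edges, so we can assign a different edge to each child $v$ of $B$. Insert into this edge the concatenation of the paths $P_{B'}$ over the children $B'$ of $v$. This is possible because all these blocks contain $v$. Finally concatenate $P_{B_1}$, the paths of the children of $z_1$, then $P_{B_2}$, the paths of the children of $z_2$, and so on. The result is a Hamilton path of $C(G)$.
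\end{proof}

\begin{lemma}\label{lem:shift}
Let $G$ be connected with $|G|\ge3$, and let $h\ge1$. Then $C(G)$ is $h$-linear if and only if $G$ is $(h+1)$-linear.
\end{lemma}

\begin{proof}
Contract all edges of $G$ other than the inner bridges. This gives a tree $T$ whose edges are the inner bridges and whose nodes are vertex sets $K\subseteq V(G)$. Call $K$ \emph{trivial} if $|K|=1$. A trivial node has degree at least two. Let $Y_K$ be the union of the sets $X_B$ over all blocks $B$ that meet $K$. Then
\begin{equation}\label{eq:size}
|Y_K|=|K|-1+\deg_T(K)\ge2 .
\end{equation}

The set $Y_K$ is connected in $C(G)$, and it remains connected when a vertex $x\in X_B$ is deleted. If $|X_B|\ge2$, this holds because $X_B\setminus\{x\}$ is nonempty and connected. If $B$ is a bridge, then only one of its ends lies in other blocks that meet $K$, and the blocks containing that end intersect pairwise. Moreover, every edge of $C(G)$ lies in some $Y_K$. Two sets $Y_K$ and $Y_{K'}$ meet only if $KK'$ is an edge $e$ of $T$, and then they share just the vertex of $X_e$. Hence the sets $Y_K$ induce the blocks of $C(G)$. The block tree of $C(G)$ is $T$ with every edge subdivided, and $Y_K$ contains exactly $\deg_T(K)$ cut vertices.

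By~\eqref{eq:size}, the $1$-bottlenecks of $C(G)$ correspond to the trivial nodes, and its inner bridges correspond to the trivial nodes of degree two. Every vertex of $C(G)$ lies in at most two blocks. So for $h\ge2$ the $h$-bottlenecks of $C(G)$ are just its paths of $h$ inner bridges.

Define a \emph{run} to be a trivial node if $h=1$, and a path in $T$ of $h$ trivial nodes of degree two if $h\ge2$. We have shown that the $h$-bottlenecks of $C(G)$ are the unions of the blocks $Y_K$ over the runs. By definition, the $(h+1)$-bottlenecks of $G$ are formed by the edges of $T$ incident with a run. A set of inner bridges lies on a path of $G$ exactly when it lies on a path of $T$. Therefore each of the two conditions in the lemma says that some path of $T$ meets every run.
\end{proof}

\begin{theorem}\label{thm:vacancy}
Let $G$ be connected and let $1\le h<|G|$. Then $C^h(G)$ has a Hamilton path if and only if $G$ is $h$-linear.
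\end{theorem}

\begin{proof}
The case $h=1$ is Lemma~\ref{lem:base}. For $h\ge2$, induction shows that $C^{h-1}(C(G))$ has a Hamilton path if and only if $C(G)$ is $(h-1)$-linear. Now apply Lemma~\ref{lem:shift}.
\end{proof}

Taking $h=|G|-1$, we see that $\nu(A)$ is well defined and that $\nu(A)<|A|$.

\section{From contact graphs to infinite grids}

\begin{lemma}\label{lem:fresh}
Let $\cR$ be a finite set of disjoint rays, and let $e_1,e_2,\ldots$ be a sequence of arcs of $A(\cR)$. There are disjoint clean linkages $L_1,L_2,\ldots$ realising these arcs whose endpoints occur on each ray in the order of their indices, as far apart as we wish. Consequently, $w(\omega)\ge n$ if and only if the ray digraph of some $n$-family in $\omega$ has a bidirected Hamilton path.
\end{lemma}

\begin{proof}
Choose $L_t$ to avoid the earlier linkages and sufficiently long initial segments of the rays. Only finitely many vertices are excluded, so this is possible. If the ray digraph of an $n$-family has a bidirected Hamilton path, apply this construction to the rungs of $H_n$, listed by increasing height. Conversely, the subdivided rungs of a subdivision of $H_n$ are clean linkages between its branch rays.
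\end{proof}

For a strong digraph $A$ we consider placements on $U(A)$. A slide is \emph{directed} if the token moves along an arc of $A$. Following~\cite{ZL}, a \emph{direct event} for an ordered pair $(x,y)$ of tokens is an arc from the vertex of $x$ to the vertex of $y$. A \emph{handover} for $(x,y)$ consists of two consecutive directed slides in which $x$ leaves a vertex and $y$ enters it. Parts (i) and (ii) below are the one-hole cases of~\cite[Lemmas~2.5 and~2.6]{ZL}. Part (iii) will be used in Section~5.

\begin{lemma}\label{lem:directed}
Let $A$ be a finite strong digraph with $|A|\ge2$. Fix a placement with one hole, and let $x,y$ be distinct tokens.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Every slide can be replaced by a sequence of directed slides.
\item If $x$ and $y$ are in contact, some reachable placement admits a direct event or a handover for $(x,y)$.
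\item In some reachable placement there is a dipath from $x$ through $y$ to the hole.
\end{enumerate}
\end{lemma}

\begin{proof}
A directed slide uses an arc of some directed cycle $Z$. Keep moving the hole backwards around $Z$. After $|Z|-1$ full rounds the original placement is restored. Thus every directed slide can be undone by directed slides, which proves (i).

For (ii) and (iii) we use Lemma~\ref{lem:onehole}. Let $x\in X_B$ and $y\in X_{B'}$. Note that every block of $U(A)$ induces a strong subdigraph of $A$.

\emph{Case 1: $B\ne B'$.} Let $z$ be the vertex of $B'$ nearest to $B$. Take $y$ to $z$ and the hole to another vertex of $B'$. A dipath from $x$ to $z$ meets $B'$ only in $z$, and it can be continued inside $B'$ to the hole. This gives (iii). If $x$ and $y$ are in contact, then $z\in V(B)$. With the hole at $z$, take $x$ to an in-neighbour of $z$ in $B$, and $y$ to an out-neighbour of $z$ in $B'$. Sliding $x$ to $z$ gives a direct event.

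\emph{Case 2: $B=B'$ is not a cycle.} Then $B$ is $2$-connected and contains a dipath on three vertices. Place $x$, $y$ and the hole on it in this order. This gives both (ii) and (iii).

\emph{Case 3: $B=B'$ is a cycle.} Either some directed cycle of $A$ spans $B$, or every arc of $B$ lies on a directed $2$-cycle. So in both cases $B$ has a spanning directed cycle. Rotating until $x$ directly follows the hole gives (iii). If $y$ is the token after $x$ in the cyclic order, the same placement gives a direct event. If $y$ is the token before $x$, rotating until the hole directly follows $x$ allows a handover.
\end{proof}

The next proof is the lifting argument of~\cite[Lemma~3.2]{ZL}, applied to all contacts at once.

\begin{lemma}\label{lem:lift}
Let $\cR$ be a $d$-family in an end $\omega$, and let $G=U(A(\cR))$. For every $1\le h<d$ there is a $(d-h)$-family $\cQ$ in $\omega$ with $C^h(G)\subseteq A(\cQ)$.
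\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iterate}(i) and induction, it suffices to treat $h=1$. The case $d=2$ is trivial, so let $d\ge3$. Fix a one-hole placement on $G$. By Lemma~\ref{lem:directed} there is an infinite sequence of steps, each a directed slide or a direct event, in which every ordered pair of tokens in contact has infinitely many direct events or handovers. Each step uses an arc of $A(\cR)$. Choose linkages $L_1,L_2,\ldots$ for these arcs by Lemma~\ref{lem:fresh}.

Let the trajectory of a token follow the ray on which the token stands, and let it traverse $L_t$ whenever the token slides at step $t$. A ray carries at most one token at a time, and the endpoints of the linkages occur on it in the order of the steps. Hence the trajectories form a set $\cQ$ of $d-1$ disjoint rays. Each of them shares infinitely many vertices with some ray of $\cR$, so it lies in $\omega$.

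If step $t$ is a direct event for $(x,y)$, then $L_t$ is a clean linkage from the trajectory of $x$ to that of $y$. If steps $t$ and $t+1$ form a handover for $(x,y)$ on $R\in\cR$, then so is the segment of $R$ from the first vertex of $L_t$ to the last vertex of $L_{t+1}$. Every ordered pair in contact thus receives infinitely many disjoint clean linkages. By Lemma~\ref{lem:onehole}, $C(G)\subseteq A(\cQ)$.
\end{proof}

\section{Optimal examples and proof of the main theorem}

\noindent\textbf{Construction 1.}
Let $A$ be a strong digraph on $d\ge2$ vertices. Let $u_0v_0,u_1v_1,\ldots$ be a sequence of arcs of $A$ in which every arc occurs infinitely often. The digraph $D_A$ has vertex set $V(A)\times\N$ and arcs
\[
(v,t)(v,t+1)\quad(v\in V(A),\ t\in\N),
\qquad
(u_t,t)(v_t,t)\quad(t\in\N).
\]
It is locally finite and acyclic. We call the rays $\{v\}\times\N$ \emph{tracks} and the sets $V(A)\times\{t\}$ \emph{levels}.

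\begin{lemma}\label{lem:DA}
The digraph $D_A$ has exactly one end. This end has in-degree $d$, and every $d$-family has ray digraph isomorphic to $A$. If $\cQ$ is a $(d-h)$-family with $1\le h<d$, then $U(A(\cQ))\subseteq C^h(U(A))$.
\end{lemma}

\begin{proof}
There is no anti-ray, and every ray meets some track infinitely often. The tracks have ray digraph $A$, which is strong. Hence there is exactly one end. For all large $t$, a given ray uses exactly one of the $d$ arcs from level $t-1$ to level $t$. So the in-degree is $d$.

Let $\cQ$ be a family whose rays all start below level $t_0$. For $t\ge t_0$, define a placement $\pi_t$ on $U(A)$ by putting the token $Q\in\cQ$ on $v$ if $Q$ uses the arc $(v,t-1)(v,t)$. Since the rays are disjoint, $\pi_{t+1}$ equals $\pi_t$ or arises from it by a slide from $u_t$ to $v_t$. If $|\cQ|=d$, no slide is possible. Then the rays end in tails of the tracks, and $A(\cQ)\cong A$.

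Now let $|\cQ|=d-h$ with $h\ge1$, and let $QQ'$ be an arc of $A(\cQ)$. Take a clean $Q$--$Q'$ linkage $L$ above level $t_0$. Its last vertex is entered by two different arcs, one on $L$ and one on $Q'$. So this vertex is $(v_t,t)$ for some $t>t_0$, and the two arcs start at $(u_t,t)$ and $(v_t,t-1)$.

Replace $Q$ by the dipath that follows $Q$ to the first vertex of $L$ and then follows $L$. Below level $t$ the resulting paths are still disjoint, so they describe a sequence of slides from $\pi_{t_0}$. On entering level $t$, the tokens $Q$ and $Q'$ occupy $u_t$ and $v_t$ in some order. Thus $U(A(\cQ))$ is contained in the contact graph of $\pi_{t_0}$, and Lemma~\ref{lem:iterate}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu(A)=0$, then (i) follows from Lemma~\ref{lem:fresh}. Otherwise $C^{\nu(A)}(U(A))$ has a Hamilton path by Theorem~\ref{thm:vacancy}. Lemma~\ref{lem:lift} then gives a $(d-\nu(A))$-family whose ray digraph has a bidirected Hamilton path, and again Lemma~\ref{lem:fresh} applies.

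For (ii), take a single ray if $d=1$, and take $D_A$ otherwise. Write $w(\omega)=d-h$. By Lemma~\ref{lem:fresh}, the ray digraph of some $(d-h)$-family has a bidirected Hamilton path. If $h=0$, Lemma~\ref{lem:DA} gives $\nu(A)=0$. If $h\ge1$, it shows that $C^h(U(A))$ has a Hamilton path, so $U(A)$ is $h$-linear. In both cases $h\ge\nu(A)$, and equality follows from (i).
\end{proof}

\section{The width of an individual end}

Fix an end $\omega$ of a digraph $D$. All families in this section lie in $\omega$, unless another digraph is specified.

\subsection{The largest ray digraph}

Let $\cP$ be a family and $Z$ a finite vertex set. A \emph{rerouting of $\cP$ after $Z$} is a family $\{P':P\in\cP\}$ such that $P$ and $P'$ have a common initial segment containing all vertices that either of them has in $Z$. Such a rerouting preserves every clean linkage contained in $Z$. The following lemma is a directed version of the weak linking lemma of Bowler et al.; see~\cite{Bowler}.

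\begin{lemma}\label{lem:link}
Let $\cP$ and $\cQ$ be families with $|\cP|\le|\cQ|$, and let $Z$ be finite. Then $\cP$ has a rerouting after $Z$ in which every ray shares a tail with a ray of $\cQ$.
\end{lemma}

\begin{proof}
Let $r=|\cP|$. Enlarge $Z$ so that it meets each $P\in\cP$ in a nonempty initial segment, and let $s_P$ be the next vertex of $P$. Replace the rays of $\cQ$ by tails that avoid $Z$. For each $P\in\cP$ and $Q\in\cQ$ choose $r$ disjoint $P$--$Q$ dipaths avoiding $Z$. Add to all these dipaths a segment of each $P$ that starts at $s_P$ and contains the first vertices of the dipaths chosen for $P$. Call the resulting finite digraph $D_0$. Choose $t_Q\in Q$ so that the tail of $Q$ from $t_Q$ avoids $D_0$. Obtain $D_1$ from $D_0$ by adding the initial segment of each $Q$ up to $t_Q$.

A set of fewer than $r$ vertices misses the segment of some $P$, the segment of some $Q$, and one of the $r$ dipaths between them. By Menger's theorem, $D_1$ contains $r$ disjoint dipaths from the vertices $s_P$ to the vertices $t_Q$. Extend them backwards along $\cP$ and forwards along $\cQ$.
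\end{proof}

Let $F$ be a digraph on $r$ vertices. A \emph{copy of $F$ outside $Z$} on an $r$-family consists of a bijection from $V(F)$ to the family and, for each arc of $F$, a corresponding clean linkage avoiding $Z$. Call a class $\cF$ of $r$-vertex digraphs \emph{recurrent} if, for every finite $Z$, every $r$-family has a rerouting after $Z$ that carries a copy of a member of $\cF$ outside $Z$. By Lemma~\ref{lem:link}, the class $\{A(\cQ)\}$ is recurrent for every $r$-family $\cQ$.

\begin{lemma}\label{lem:splice}
Let $r\le d^-(\omega)$. Given finitely many recurrent classes of $r$-vertex digraphs, there is an $r$-family whose ray digraph contains a member of each class.
\end{lemma}

\begin{proof}
Start with an $r$-family $\cP_0$, and treat the classes cyclically. We construct families $\cP_j$ whose rays share tails with those of $\cP_0$. At step $j$, choose a finite set $Z_j$ that contains all earlier sets and all linkages chosen so far. We also require it to contain, from each ray of $\cP_{j-1}$, at least $j$ vertices that lie on rays of $\cP_0$. Reroute $\cP_{j-1}$ after $Z_j$ to obtain a copy, outside $Z_j$, of a member of the current class. Then use Lemma~\ref{lem:link} to reroute once more, after $Z_j$ and the new linkages, so that the rays return to tails of $\cP_0$. This defines $\cP_j$.

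Longer and longer initial segments of the rays remain fixed, so the families converge to a set $\cR$ of $r$ disjoint rays. Each of them meets a ray of $\cP_0$ infinitely often and hence lies in $\omega$. All chosen linkages are clean for $\cR$, and linkages from different steps are disjoint. For each class, the same member occurs with the same bijection to $\cR$ at infinitely many steps. This member is contained in $A(\cR)$.
\end{proof}

There are only finitely many $r$-vertex digraphs up to isomorphism. Hence, for each positive integer $r\le d^-(\omega)$, there is an $r$-family whose ray digraph contains the ray digraph of every $r$-family. This digraph is unique up to isomorphism, and we denote it by $A_r(\omega)$. For $d=d^-(\omega)<\infty$ we put $A(\omega)=A_d(\omega)$. A similar maximisation of an auxiliary graph by rerouting appears, for finite graphs, in~\cite{FKMPW}.

\subsection{Undirected graphs}

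Let $\cR$ be a set of disjoint paths in a finite graph. Define a graph $\Gamma(\cR)$ on $\cR$ by making two members adjacent if they are joined by a path with no internal vertex on a member of $\cR$. The next lemma is the main step in the proof of Theorem~\ref{thm:end}(i).

\begin{lemma}\label{lem:augment}
Let $S$ and $T$ be disjoint sets of $r+1$ vertices in a finite graph $G$, joined by $r+1$ disjoint paths. Let $\cQ=\{Q_1,\ldots,Q_r\}$ be a set of disjoint $S$--$T$ paths. Then there are a set $\cR$ of $r+1$ disjoint $S$--$T$ paths and a one-hole placement on $\Gamma(\cR)$ whose contact graph contains $\Gamma(\cQ)$.
\end{lemma}

\begin{proof}
Let $W=V(Q_1)\cup\cdots\cup V(Q_r)$, and let $s\in S$ and $t\in T$ be the terminals outside $W$. Order each $Q_i$ from $S$ to $T$. A \emph{jump} is a walk with no internal vertex in $W$. An \emph{augmenting sequence} of length $m\ge0$ is a sequence
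\[
F_0,M_1,F_1,\ldots,M_m,F_m
\]
in which $M_a=u_aQ_{i_a}v_a$ is a subpath of $Q_{i_a}$ with $u_a<v_a$, and $F_a$ is a jump from $u_a$ to $v_{a+1}$. Here $u_0=s$ and $v_{m+1}=t$.

\smallskip
\emph{Step 1: an augmenting sequence exists.}
Suppose not. Let $w_i$ be the last vertex of $Q_i$ at which such a sequence can end in place of $t$. If there is no such vertex, let $w_i$ be the first vertex of $Q_i$. Let $X$ consist of $s$ and the vertices preceding the $w_i$ on their paths, and let $Y$ consist of $t$ and the vertices following them. One of the $r+1$ given paths avoids all the $w_i$, so it contains a jump from $X$ to $Y$. If this jump starts at $s$, it is itself a sequence ending in $Y$. If it starts at $u<w_i$, we append $uQ_iw_i$ and the jump to a sequence ending at $w_i$. Either way a sequence ends in $Y$, a contradiction.

\smallskip
\emph{Step 2: the paths $\cR$.}
Choose an augmenting sequence with $m$ minimum. It has two properties.
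\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item If $a<b$ and $i_a=i_b$, then $v_a\le u_b$. Otherwise $M_a,\ldots,M_b$ and the jumps between them could be replaced by $u_bQ_{i_a}v_a$.
\item No component of $G-W$ meets two jumps $F_a,F_b$ with $a<b$. Otherwise $F_a,\ldots,F_b$ could be replaced by a single jump from $u_a$ to $v_{b+1}$.
\end{enumerate}
By (P1) the ends of each $F_a$ are distinct, so we may take each $F_a$ to be a path. Deleting the edges and internal vertices of all $M_a$ splits the $Q_i$ into subpaths, possibly trivial, which we call \emph{stays}. A stay begins in $S$ or at the end of exactly one jump. It ends in $T$ or at the start of exactly one jump. If $F_a$ leads to a stay from which $F_b$ starts, then $b>a$ by (P1). Together with (P2), this shows that the stays and jumps form a set $\cR$ of $r+1$ disjoint $S$--$T$ paths.

For $0\le a\le m$, the \emph{current} stay of $Q_i$ at time $a$ is the one that follows all $M_b\subseteq Q_i$ with $b\le a$ and precedes all those with $b>a$. At time $a$, put token $i$ on the member of $\cR$ containing its current stay, and put the hole on the member containing $F_a$. At time $0$ these members are distinct, since they start at distinct vertices of $S$. From time $a-1$ to time $a$, token $i_a$ and the hole exchange places. The path $M_a$ shows that this is a slide on $\Gamma(\cR)$. In particular,
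\begin{equation}\label{eq:adj}
\text{at time $a$, the tokens $i_a$ and $i_{a+1}$ (when defined) are adjacent to the hole.}
\end{equation}

\smallskip
\emph{Step 3: the contacts.}
For $p\in V(Q_i)$ let
\[
\alpha(p)=\max\{a:i_a=i,\ u_a<p\},\qquad
\beta(p)=\min\{a:i_a=i,\ p<v_a\},
\]
with default values $0$ and $m+1$, respectively. If $p$ is an internal vertex of $M_a$, then $\alpha(p)=\beta(p)=a$. If $p$ lies on a stay, then $\alpha(p)<\beta(p)$, and this stay is current exactly at the times $a$ with $\alpha(p)\le a<\beta(p)$.

Let $L$ be a path from $p\in V(Q_i)$ to $q\in V(Q_j)$, where $i\ne j$, with no internal vertex in $W$. We must show that the tokens $i$ and $j$ are in contact.

\emph{Case 1: an internal vertex of $L$ lies on some $F_a$.}
By (P2) this index $a$ is unique. Let $z$ be the first internal vertex of $L$ on $F_a$. We claim that token $i$ is adjacent to the hole at time $a$.

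Suppose that $b=\beta(p)\le a$. Replace $M_b,F_b,\ldots,F_a$ by the subpath $pQ_iv_b$ and the jump $pLzF_av_{a+1}$. The new sequence has length $m-(a-b)$. Hence $b=a$, and~\eqref{eq:adj} applies. Suppose next that $b=\alpha(p)>a$. Replace $F_a,\ldots,F_{b-1},M_b$ by the jump $u_aF_azLp$ and the subpath $u_bQ_ip$. The new length is $m-(b-a-1)$. Hence $b=a+1$, and~\eqref{eq:adj} applies again. In the remaining case $\alpha(p)\le a<\beta(p)$. Then $p$ lies on the current stay, and the path $pLz$ proves the claim.

By symmetry, token $j$ is also adjacent to the hole at time $a$. So $i$ and $j$ are in contact.

\emph{Case 2: no internal vertex of $L$ lies on any $F_a$.}
Then no internal vertex of $L$ lies on a member of $\cR$. Suppose that $a=\beta(p)$ is smaller than $b=\alpha(q)$. Replace $M_a,F_a,\ldots,F_{b-1},M_b$ by $pQ_iv_a$, $L$ and $u_bQ_jq$. Minimality gives $b=a+1$, so $i$ and $j$ are in contact by~\eqref{eq:adj}. The case $\beta(q)<\alpha(p)$ is symmetric, with $L$ reversed. Since $i\ne j$, we have $\alpha(q)\ne\beta(p)$ and $\alpha(p)\ne\beta(q)$. We may therefore assume that
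\[
\alpha(q)<\beta(p)\qquad\text{and}\qquad\alpha(p)<\beta(q).
\]
If $p$ and $q$ both lie on stays, then both stays are current at time $\max\{\alpha(p),\alpha(q)\}$, and $L$ shows that the tokens are adjacent at that time. Otherwise we may assume that $p$ is an internal vertex of some $M_a$. Then $\alpha(q)<a<\beta(q)$, so $q$ lies on a stay that is current at time $a$. The path $qLpM_av_a$ shows that the tokens are adjacent at time $a$.
\end{proof}

\begin{theorem}\label{thm:recursion}
If $D$ is an undirected graph and $1\le r<d^-(\omega)$, then
\[
A_r(\omega)\cong C(A_{r+1}(\omega)).
\]
\end{theorem}

\begin{proof}
All ray digraphs in $D$ are undirected graphs, and Lemma~\ref{lem:lift} gives $C(A_{r+1}(\omega))\subseteq A_r(\omega)$. Let $\cF$ be the class of graphs on $r+1$ vertices that have a one-hole placement whose contact graph contains $A_r(\omega)$. It suffices to show that $\cF$ is recurrent. Then $A_{r+1}(\omega)$ contains a member of $\cF$ by Lemma~\ref{lem:splice}, and Lemma~\ref{lem:onehole} gives the reverse containment.

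Let $\cP$ be an $(r+1)$-family and $Z$ a finite set. Choose $s_P$ on each $P\in\cP$ so that the tail from $s_P$ avoids $Z$. Let $Z_1$ consist of $Z$ and the initial segments ending at the vertices $s_P$. Take $r$ of the rays of $\cP$, and reroute them after $Z_1$ so that they carry a copy of $A_r(\omega)$ outside $Z_1$. Reroute them again, after $Z_1$ and the linkages of this copy, so that they end in tails of rays of $\cP$. Call the resulting $r$-family $\cQ$.

Choose $t_P$ beyond $s_P$ on each $P\in\cP$ so that the tail from $t_P$ avoids the linkages, and is either a tail of a ray of $\cQ$ or disjoint from all rays of $\cQ$. Put $S=\{s_P:P\in\cP\}$ and $T=\{t_P:P\in\cP\}$. Let $G$ be the union of the segments $s_PPt_P$, the $r$ segments of $\cQ$ from $S$ to $T$, and the linkages. This finite graph avoids $Z$. It meets the initial segments up to $S$ only in $S$, and the tails from $T$ only in $T$.

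Lemma~\ref{lem:augment} gives $r+1$ disjoint $S$--$T$ paths $\cR$ in $G$ with $\Gamma(\cR)\in\cF$. Extending them in both directions along $\cP$ yields a rerouting of $\cP$ after $Z$ that carries a copy of $\Gamma(\cR)$ outside $Z$.
\end{proof}

\subsection{Digraphs}

The proof of Lemma~\ref{lem:augment} traverses $L$ in both directions. The following example shows that this is essential.

\medskip
\noindent\textbf{Construction 2.}
Let $A$ be a strong digraph on $d\ge2$ vertices. Let $P_0,P_1,\ldots$ be a sequence of nontrivial dipaths of $A$ in which every such dipath occurs infinitely often. Put $I_t=\{3t,3t+1,3t+2\}$, and call $V(A)\times I_t$ the $t$-th \emph{slab}. The digraph $D_A^*$ consists of the tracks $\{v\}\times\N$ and, for every $t$ and every arc $uv$ of $P_t$, all nine arcs from $\{u\}\times I_t$ to $\{v\}\times I_t$. It is locally finite and acyclic.

\begin{proposition}\label{prop:star}
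The digraph $D_A^*$ has exactly one end $\omega$. It satisfies $d^-(\omega)=d$, $A(\omega)\cong A$ and $A_{d-1}(\omega)\cong K_{d-1}$.
\end{proposition}

\begin{proof}
Consecutive slabs are joined only by the $d$ track arcs. As in Lemma~\ref{lem:DA}, there is exactly one end, and it has in-degree $d$. The rays of a $d$-family enter and leave every sufficiently late slab on all $d$ tracks. Inside the $t$-th slab a ray can change tracks only forwards along $P_t$, so none of them changes tracks. Hence the rays end in tails of the tracks, and $A(\omega)\cong A$.

Now place $d-1$ tokens on $A$. We construct their trajectories, letting each token follow its track unless stated otherwise. Suppose that $v_0\cdots v_k$ is a dipath of $A$ ending in the hole. Choose a later slab $t$ with $P_t=v_0\cdots v_k$. For each $i<k$, route the token on $v_i$ along the arc
\[
(v_i,3t)(v_{i+1},3t+2).
\]
This keeps the trajectories disjoint and performs $k$ directed slides. With $k=1$ it performs an arbitrary directed slide. The vertices $(v_i,3t+1)$ are left unused. So for $1\le j<k$ the dipath
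\[
(v_0,3t)\,(v_1,3t+1)\cdots(v_{j-1},3t+1)\,(v_j,3t)
\]
is a clean linkage from the trajectory of the token that was on $v_0$ to that of the token that was on $v_j$. By Lemma~\ref{lem:directed}(i) and (iii), we can arrange this infinitely often for every ordered pair of tokens. The trajectories then have ray digraph $K_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
By Lemma~\ref{lem:fresh}, we have $w(\omega)\ge r$ if and only if $A_r(\omega)$ has a bidirected Hamilton path. In an undirected graph, Theorem~\ref{thm:recursion} gives $A_{d-h}(\omega)\cong C^h(A(\omega))$ for $0\le h<d$. So (i) follows from Theorem~\ref{thm:vacancy}.

In any digraph, the case $r=d$ shows that $w(\omega)=d$ if and only if $\nu(A(\omega))=0$. The lower bound in (ii) and its sharpness are Theorem~\ref{thm:main}. The upper bound is attained by $D_A^*$, by Proposition~\ref{prop:star}.
\end{proof}

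\section{Thresholds in terms of the end-degree}

\begin{lemma}\label{lem:tripod}
If a finite connected graph $G$ is not $h$-linear, then $T(h+1,h+1,h+1)\subseteq G$.
\end{lemma}

\begin{proof}
Let $P$ be a longest path, and let $N$ be an $h$-bottleneck with no edge on $P$. Every component of $G-E(N)$ contains exactly one vertex of $N$. Let $u$ be the one in the component containing $P$. If $h\ge2$, then $u$ is a leaf of $N$, since the vertices of $N$ that are not leaves are isolated in $G-E(N)$. In all cases $N$ contains a path of length $h$ from $u$ to a vertex $u'$ that is incident with an edge outside $N$.

Follow a shortest path from $P$ to $u$ in $G-E(N)$, continue through $N$ to $u'$, and add that edge. This gives a path $P'$ of length at least $h+1$ that meets $P$ only in its first vertex. As $P$ is longest, both parts into which this vertex divides $P$ have length at least $h+1$.
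\end{proof}

The tree in Lemma~\ref{lem:tripod} has $3h+4$ vertices. Hence every strong digraph $A$ on $d\ge4$ vertices satisfies $\nu(A)\le\lfloor(d-1)/3\rfloor$. With Theorem~\ref{thm:main}, this recovers the bound $w(\omega)\ge\lfloor2d/3\rfloor+1$ of~\cite{ZL}.

\begin{lemma}\label{lem:spider}
Let $a\ge c\ge1$ and $T=T(a,c,c)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\nu(T)=c$.
\item Every $C^j(T)$ has clique number at most $2c+1$, and at most $2c$ if $a=c\ge2$.
\item Let $c\ge2$, and let $G$ be a finite connected graph containing $T(c,c,c)$. Then $K_{2c}\subseteq C^{c+1}(G)$. If $|G|>3c+1$, then $K_{2c+1}\subseteq C^{c+1}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree $T$ has no Hamilton path. For $1\le h<c$ each arm contains an $h$-bottleneck, and no path uses edges of all three arms. By Lemma~\ref{lem:tripod}, $T$ is $c$-linear. This proves (i).

We claim that, for $1\le j\le a$, the graph $C^j(T)$ consists of a $2$-connected block $B_j$ with three paths attached at distinct vertices. The paths have lengths $a-j$, $\max\{c-j,0\}$ and $\max\{c-j,0\}$. The block $B_j$ contains a triangle and has $2\min\{j,c\}+1$ vertices.

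For $j=1$ the block is a triangle. If the claim holds for some $j<a$, then $X_{B_j}$ is a clique of size $|B_j|-1$. The block $B_{j+1}$ is obtained by joining this clique to one new vertex for each nontrivial attached path. The new vertices are pairwise nonadjacent, and these paths become shorter by one. There are three such paths if $j<c$, and one otherwise. The claim follows.

For $j>a$ the graph $C^j(T)$ has at most $2c$ vertices. If $a=c\ge2$, then $B_c$ is the only block with more than $2c$ vertices, and it is not complete. This proves (ii).

For (iii), Lemma~\ref{lem:iterate}(i) gives $B_c\subseteq C^c(G)$, and $C(B_c)=K_{2c}$. If $|G|>3c+1$, the connected graph $C^c(G)$ has more than $2c+1$ vertices, so it contains $B_c$ with a pendant edge. Applying $C$ to this subgraph gives $K_{2c+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $p=\lfloor m/2\rfloor\ge2$, and let $d$ be the claimed value of $k(n,m)$. The exceptional case is $m=2p+1$, $n=2p+2$, where $d=3p+2$.

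For the upper bound, take a $d$-family in $\omega$ with ray digraph $A$, and let $G=U(A)$. If $G$ is $(p-1)$-linear, Theorem~\ref{thm:main} gives $w(\omega)\ge d-p+1\ge n$. Otherwise $T(p,p,p)\subseteq G$ by Lemma~\ref{lem:tripod}, so $d\ge3p+1$. If $m$ is odd, then $d\ne3p+1$, because $n+p-1=3p+1$ holds only in the exceptional case. Thus $K_m\subseteq C^{p+1}(G)$ by Lemma~\ref{lem:spider}(iii). Lemma~\ref{lem:lift} now gives a family whose ray digraph contains $K_m$, and the corresponding $m$ rays are as required.

For the lower bound in the non-exceptional case, let $c=p-1$ and $a=n-p-1\ge c$, and take $A=T(a,c,c)$. The end of $D_A$ has in-degree $n+p-2=d-1$ and width $d-1-c=n-1$. By Lemmas~\ref{lem:DA} and~\ref{lem:spider}(ii), a family with complete ray digraph has at most $2c+1<m$ rays. In the exceptional case take $A=T(p,p,p)$. The end of $D_A$ has in-degree $3p+1=d-1$ and width $2p+1=n-1$, and a family with complete ray digraph has at most $2p<m$ rays.
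\end{proof}

The digraphs $D_A$ have only one end. So the case $m=n$ gives Theorem~\ref{thm:ZL} for $n\ge4$. For even $n$ we can also describe the extremal ray digraphs.

\begin{corollary}\label{cor:unique}
Let $n=2c+2\ge6$, and let $\omega$ be an end with $d^-(\omega)=k(n)-1=3c+1$ and $w(\omega)<n$. Then the ray digraph of every $(3c+1)$-family in $\omega$ is the bidirected tree $T(c,c,c)$.
\end{corollary}

\begin{proof}
Let $A$ be such a ray digraph and $G=U(A)$. By Theorem~\ref{thm:main}, $G$ is not $(c-1)$-linear. So $G$ has a spanning tree $T(c,c,c)$ by Lemma~\ref{lem:tripod}. The proof of that lemma shows that a longest path misses at least $c$ vertices. Hence any two arms form a longest path $P$.

Apply the same proof to this $P$, with $h=c-1$. Only the $c$ noncentral vertices of the third arm lie outside $P$. Therefore $P'$ has length exactly $c$, starts at $u$, and contains all these vertices. It follows that $N$ has exactly $c$ vertices, so it is the path $uP'u'$. It also follows that the only edge of $G-E(N)$ outside the component of $P$ is the last edge of $P'$. Thus the noncentral vertices of the third arm are incident with exactly $c$ edges of $G$, and these must be the edges of the arm.

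This holds for each arm, so $G=T(c,c,c)$. Since $A$ is strong and $G$ is a tree, every edge is bidirected.
\end{proof}

\end{document}
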